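\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\surp}{sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title{Large Cuts in Hypergraphs via Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random partition of an $r$-uniform hypergraph with $m$ edges into $r$ parts cuts $\frac{r!}{r^r}m$ edges on average. R\"aty and Tomon proved that for $r\geq 3$, some partition exceeds this by $m^{3/5-o(1)}$, and by $m^{3/4-o(1)}$ if the hypergraph is linear. We give a short, elementary proof of these bounds, which also removes the $o(1)$ terms. It needs no semidefinite programming, eigenvalues or concentration inequalities: we evaluate a cubic polynomial at explicit random points.

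In a separate section, we combine the same polynomial with a spectral decomposition to improve $m^{3/5}$ to $m^{2/3}/(\log m)^4$, which is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

Every graph with $m$ edges has a bipartition with at least $m/2$ crossing edges. Edwards \cite{Edwards} improved this to $m/2+\Omega(m^{1/2})$, and complete graphs show that nothing better holds in general. The corresponding question for hypergraphs goes back to Erd\H{o}s and Kleitman \cite{EK}. A \emph{$k$-cut} of an $r$-uniform hypergraph (\emph{$r$-graph}) $H$ is a partition of its vertices into $k$ parts. An edge is \emph{cut} if it meets every part, and the \emph{size} of the $k$-cut is the number of such edges. The \emph{$k$-surplus} $\surp_k(H)$ is the maximum size of a $k$-cut minus the expected size of a uniformly random one. If $r=k=3$ and $H$ has $m$ edges, this expectation is $2m/9$.

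Conlon, Fox, Kwan, and Sudakov \cite{CFKS} discovered that Edwards' exponent is not the truth for hypergraphs. For $r\geq 3$, $2\leq k\leq r$ and $(r,k)\neq(3,2)$, they proved $\surp_k(H)=\Omega_r(m^{5/9})$. They conjectured that the right bound is $\Omega_r(m^{2/3})$, and gave matching constructions. R\"aty and Tomon \cite{RT} raised the exponent to $3/5$ when $k\in\{r-1,r\}$. Their argument goes through the energy of an auxiliary graph, and relies on a Grothendieck-type inequality and a matrix concentration inequality.

We give an elementary proof of their four main results. Theorems \ref{thm:general}--\ref{thm:rk} below were proved in \cite{RT} with an extra factor $(\log m)^{-2}$. We allow repeated edges, and speak of \emph{$r$-multigraphs}.

\begin{theorem}\label{thm:general}
Every $3$-multigraph $H$ with $m$ edges satisfies $\surp_3(H)=\Omega(m^{3/5})$.
\end{theorem}

The \emph{co-degree} of two vertices is the number of edges containing both, and a hypergraph is \emph{linear} if no co-degree exceeds $1$.

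\begin{theorem}\label{thm:linear}
Every $3$-multigraph $H$ with $m$ edges and maximum co-degree $D$ satisfies $\surp_3(H)=\Omega((m/D)^{3/4})$. In particular, $\surp_3(H)=\Omega(m^{3/4})$ if $H$ is linear.
\end{theorem}

As in \cite{RT}, both theorems come from a bound in terms of degrees and co-degrees. Here, the subhypergraph need not be induced.

\begin{theorem}\label{thm:main}
If a $3$-multigraph $H$ has a subhypergraph with $m\geq 1$ edges, maximum degree $\Delta$ and maximum co-degree $D$, then
$$\surp_3(H)\geq \frac{m}{4000\sqrt{\Delta D}}.$$
\end{theorem}

Higher uniformities follow by a known reduction.

\begin{theorem}\label{thm:rk}
For $r\geq 4$ and $k\in\{r-1,r\}$, every $r$-graph $H$ with $m$ edges satisfies $\surp_k(H)=\Omega_r(m^{3/5})$, and every linear one satisfies $\surp_k(H)=\Omega_r(m^{3/4})$.
\end{theorem}

The closest later work is that of Janzer and Portier \cite{JP}. They proved the sharp bound $\Omega_r(m^{3/4})$ for linear $r$-graphs and all pairs $(r,k)$ as above, so for linear hypergraphs only our proof is new. They also obtained $\Omega_r(m^{2/3-\epsilon})$ when $r$ is large in terms of $\epsilon$, and outlined how their method recovers the bound $m^{3/5-o(1)}$. That method reduces the problem to 2-cuts of a random auxiliary multigraph, constructs vectors for a semidefinite program, and then rounds them. We need none of these steps, and our proofs of Theorems \ref{thm:general}--\ref{thm:rk} quote no outside result.

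With a little linear algebra, our approach also reaches the conjectured exponent. The following theorem is not used in the proofs of the previous four.

\begin{theorem}\label{thm:twothirds}
For $k\geq 3$ and $r\in\{k,k+1\}$, every $r$-graph $H$ with $m\geq 2$ edges satisfies
$$\surp_k(H)=\Omega_r\left(\frac{m^{2/3}}{(\log m)^4}\right).$$
\end{theorem}

\noindent\textbf{Proof overview.} We give each vertex $v$ a bias $x(v)\in[-1,1]$ towards the first part, and place the vertices independently. An edge $uvw$ then gains from $x(u)x(v)x(w)$, and loses from the three products of pairs (Section \ref{sect:poly}). So we want random biases that are positively correlated along edges, but nearly uncorrelated in pairs.

Choose a linear subhypergraph $F$ greedily, and give each vertex a random sign $\beps(v)$. The natural choice is to make $x(v)$ proportional to
$$\beps(v)+t\sum_{vab\in E(F)}\beps(a)\beps(b).$$
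Since $F$ is linear, different vertices use different monomials, so they are exactly uncorrelated, while each edge of $F$ gains $\Omega(t)$. The only defect is that the sum can be too large. We replace it by a bounded product with the same lowest-order terms. The correlations this creates are small enough to be paid for by a single matching (Section \ref{sect:signs}). Theorems \ref{thm:general}--\ref{thm:rk} are deduced in Section \ref{sect:proofs}, and Theorem \ref{thm:twothirds} in Section \ref{sect:twothirds}.

Several ingredients are borrowed. Letting a variable follow a random signed sum over its constraints is the idea behind the algorithms of Barak et al.\ \cite{Barak}, and similar sums define the vectors in \cite{JP}. The bounded product is the complex Riesz product of harmonic analysis, which goes back to Salem and Zygmund \cite{SZ}. Controlling co-degrees by a matching, and discarding vertices of large degree, follow \cite{CFKS,RT}.

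\section{Preliminaries}

Edges are always counted with multiplicity. We write $d(u,v)$ for the co-degree of $u$ and $v$ in $H$, and $e(U)$ for the number of edges of $H$ inside a vertex set $U$. Random vectors are set in bold, and $\log$ is the natural logarithm.

\subsection{Basics of cuts}

For an $r$-multigraph $H$, let $H'$ be the $(r-1)$-multigraph obtained by replacing each edge with its $r$ subsets of size $r-1$. Let $H_3$ be the $3$-multigraph obtained after $r-3$ such steps. The next reduction appears in \cite{RT,JP}; we include its proof.

\begin{lemma}\label{lem:reduction}
If $H$ is an $r$-multigraph, $r\geq 4$ and $k\in\{r-1,r\}$, then $\surp_k(H)=\Omega_r(\surp_3(H_3))$.
\end{lemma}

\begin{proof}
Fix an $(r-1)$-cut. A cut edge of $H$ gives exactly two cut edges of $H'$, and an uncut edge gives none. This holds for every $(r-1)$-cut, so $\surp_{r-1}(H)=\frac12\surp_{r-1}(H')$.

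Now move each vertex to a new part independently with probability $1/r$. An edge of $H$ is cut afterwards exactly if it was cut before, one of its two vertices sharing a part has moved, and its other vertices have stayed. So the size is multiplied by $c_r=\frac2r(1-\frac1r)^{r-1}$ in expectation. This procedure turns the uniformly random $(r-1)$-cut into the uniformly random $r$-cut, hence $\surp_r(H)\geq c_r\surp_{r-1}(H)$. The lemma follows by iterating these two relations.
\end{proof}

\section{Surplus and a cubic polynomial}\label{sect:poly}

From now on, unless stated otherwise, $H$ is a $3$-multigraph on vertex set $V$, and $s=\surp_3(H)$. For $x\in\R^V$, define
$$C(x)=\sum_{uvw\in E(H)}x(u)x(v)x(w)\qquad\text{and}\qquad Q(x)=\sum_{\{u,v\}\subset V}d(u,v)\,x(u)x(v).$$

\begin{lemma}\label{lem:poly}
For every $x\in[-1,1]^V$, we have $C(x)-Q(x)\leq 18s$ and $-Q(x)\leq 18s$.
\end{lemma}

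\begin{proof}
Independently for each $v$, put $v$ in the first part with probability $(1+x(v))/3$, and in each of the other two with probability $(2-x(v))/6$. An edge on which $x$ takes the values $a,b,c$ is cut with probability
$$\frac{(1+a)(2-b)(2-c)+(2-a)(1+b)(2-c)+(2-a)(2-b)(1+c)}{54}=\frac29+\frac{abc-ab-bc-ca}{18}.$$
Summing over the edges gives the first inequality. Averaging it over $x$ and $-x$ gives the second.
\end{proof}

The next lemma bounds all co-degrees by vertex weights of small total.

\begin{lemma}\label{lem:weights}
There is $y:V\to[0,\infty)$ such that $\sum_{v}y(v)\leq 36s$, and $d(u,v)\leq\max\{y(u),y(v)\}$ for all distinct $u,v\in V$.
\end{lemma}

\begin{proof}
Repeatedly match two unmatched vertices $u,v$ of largest co-degree, and set $y(u)=y(v)=d(u,v)$. A leftover vertex gets weight $0$. Any pair is still available at the step when the first of its vertices is matched, which proves the bound on co-degrees. Let $\bx$ take the values $(1,-1)$ or $(-1,1)$ on each matched pair, uniformly and independently, and $0$ on a leftover vertex. Then $\frac12\sum_v y(v)=-\E Q(\bx)\leq 18s$ by Lemma \ref{lem:poly}.
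\end{proof}

\section{Random signs on a linear subhypergraph}\label{sect:signs}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $q$ be a positive integer, and let $F$ be a linear subhypergraph of $H$ with maximum degree at most $q$. Then $s\geq e(F)/(396\sqrt q)$.
\end{lemma}

\begin{proof}
For $v\in V$, let $L(v)=\{ab:vab\in E(F)\}$. By linearity, $L(v)$ is a matching with at most $q$ edges, and every pair $ab$ lies in $L(v)$ for at most one $v$. Let $t=1/\sqrt q$, let $\beps\in\{-1,1\}^V$ be uniformly random, and put
\begin{equation}\label{eq:z}
\bz(v)=\operatorname{Im}\prod_{ab\in L(v)}\bigl(1+\mathrm{i}\,t\,\beps(a)\beps(b)\bigr)
=\sum_{\substack{J\subset L(v)\\ |J|\text{ odd}}}(-1)^{\frac{|J|-1}{2}}\,t^{|J|}\prod_{a\in V(J)}\beps(a),
\end{equation}
where $V(J)$ is the set of vertices covered by $J$. The product shows that $|\bz(v)|\leq(1+1/q)^{q/2}<2$. The sum expands $\bz(v)$ in distinct monomials of even degree, and monomials are orthonormal.

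\medskip\noindent\emph{The cubic term.} Expand $C(\beps+\bz)$. Terms with one or three factors from $\beps$ are odd functions of $\beps$, so they have mean zero. By \eqref{eq:z}, $\E[\bz(u)\beps(v)\beps(w)]$ equals $t$ if $vw\in L(u)$, and $0$ otherwise. Therefore,
\begin{equation}\label{eq:cubic}
\E C(\beps+\bz)\geq \E C(\bz)+3t\,e(F).
\end{equation}

\noindent\emph{The quadratic term.} By \eqref{eq:z}, $\E[\bz(u)\bz(v)]$ is the sum of $t^{2|J|}$ over the odd sets $J\subset L(u)$ for which some $J'\subset L(v)$ has $V(J')=V(J)$. In particular, it is nonnegative. Fix $u$, a set $J\subset L(u)$ of odd size $j$, and a pair $aa'\in J$. If such a $J'$ exists for some $v\neq u$, then it contains a pair $ab$ with $b\in V(J)\setminus\{a,a'\}$, and this pair determines $v$. So at most $2j-2$ vertices $v\neq u$ are possible, and
$$\sum_{v\neq u}\E[\bz(u)\bz(v)]\leq\sum_{j\text{ odd}}\binom qj\frac{2j-2}{q^{j}}\leq\sum_{j\text{ odd}}\frac{2j-2}{j!}=2(\cosh 1-\sinh 1)<1.$$
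Take $y$ from Lemma \ref{lem:weights}. For $u\neq v$, we have $\E[\beps(u)\beps(v)]=\E[\beps(u)\bz(v)]=0$, and so
\begin{equation}\label{eq:quadratic}
\E Q(\beps+\bz)=\E Q(\bz)\leq\sum_{\{u,v\}\subset V}\bigl(y(u)+y(v)\bigr)\E[\bz(u)\bz(v)]\leq\sum_u y(u)\leq 36s.
\end{equation}

Finally, apply Lemma \ref{lem:poly} to $(\beps+\bz)/3$ and to $-\bz/3$, add, and take expectations. By \eqref{eq:cubic} and \eqref{eq:quadratic},
$$36s\geq\frac{\E C(\beps+\bz)-\E C(\bz)}{27}-\frac{\E Q(\beps+\bz)+\E Q(\bz)}{9}\geq\frac{t\,e(F)}{9}-8s.\qedhere$$
\end{proof}

\section{MaxCut in 3-graphs}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_0$ be the given subhypergraph, and let $q=\lceil\Delta/D\rceil$. Since $D\leq\Delta$, we have $q\leq 2\Delta/D$. Let $F$ be a maximal linear subhypergraph of $H_0$ with maximum degree at most $q$. Every edge of $H_0$ either shares a pair with an edge of $F$, or contains one of the at most $3e(F)/q$ vertices of degree $q$ in $F$. Thus
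$$m\leq 3e(F)\cdot D+\frac{3e(F)}{q}\cdot\Delta\leq 6D\,e(F).$$
Lemma \ref{lem:key} now gives
$$s\geq\frac{m}{6D\cdot 396\sqrt{2\Delta/D}}\geq\frac{m}{4000\sqrt{\Delta D}}.\qedhere$$
\end{proof}

To apply Theorem \ref{thm:main}, we delete a small set of vertices and check that many edges survive.

\begin{lemma}\label{lem:delete}
If $H$ has $m$ edges and $U\subset V$, then $e(V\setminus U)\geq m/4-5s-e(U)$ and $e(U)\leq 12s|U|$.
\end{lemma}

\begin{proof}
Let $x$ be $1$ on $U$ and $-1$ elsewhere. An edge contributes $3$ to $Q(x)$ if it lies in $U$ or in $V\setminus U$, and $-1$ otherwise. So $4e(U)+4e(V\setminus U)-m=Q(x)\geq-18s$, which gives the first inequality. For the second, Lemma \ref{lem:weights} gives
$$3e(U)\leq\sum_{\{u,v\}\subset U}d(u,v)\leq|U|\sum_v y(v)\leq 36s|U|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $s\leq m^{3/5}/1000$. Take $y$ from Lemma \ref{lem:weights}, and let $U$ consist of the vertices $v$ of degree more than $m^{3/5}$ or with $y(v)>m^{1/5}$. Then $|U|\leq 3m^{2/5}+36s/m^{1/5}\leq 4m^{2/5}$, so $e(V\setminus U)\geq m/8$ by Lemma \ref{lem:delete}. In $H[V\setminus U]$, degrees are at most $m^{3/5}$ and co-degrees are at most $m^{1/5}$. Theorem \ref{thm:main} gives $s=\Omega(m/m^{2/5})$.
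\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume $s\leq m/160$. Let $U$ consist of the vertices of degree more than $4\sqrt{mD}$. Then $|U|\leq\frac34\sqrt{m/D}$, so $e(U)\leq D|U|^2/6\leq 3m/32$, and $e(V\setminus U)\geq m/8$ by Lemma \ref{lem:delete}. Applied to $H[V\setminus U]$, Theorem \ref{thm:main} gives $s=\Omega(m/((mD)^{1/4}D^{1/2}))=\Omega((m/D)^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rk}]
Here $H$ is an $r$-graph. Each of its edges gives rise to $r!/6$ edges of $H_3$. So $H_3$ has at least $m$ edges, and its co-degrees are at most $r!/6$ if $H$ is linear. Apply Theorems \ref{thm:general} and \ref{thm:linear} to $H_3$, and use Lemma \ref{lem:reduction}.
\end{proof}

This completes the proof of the results of R\"aty and Tomon.

\section{Removing the co-degree}\label{sect:twothirds}

We now prove Theorem \ref{thm:twothirds}. Instead of avoiding pair correlations by passing to a linear subhypergraph, we cancel them with a second random vector. Using spectral projections as covariance matrices is inspired by the energy bound of \cite{RT}. We need Bonami's inequality \cite[Theorem 9.21]{OD}: if $f$ is a polynomial of degree at most $2$ in independent uniform signs, and $\|f\|_p=(\E|f|^p)^{1/p}$, then
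\begin{equation}\label{eq:bonami}
\|f\|_p\leq(p-1)\|f\|_2\qquad\text{for all }p\geq 2.
\end{equation}
We write $A\preceq B$ if $B-A$ is positive semidefinite.

\begin{proof}[Proof of Theorem \ref{thm:twothirds}]
By Lemma \ref{lem:reduction}, it suffices to treat a $3$-multigraph $H$, and by Theorem \ref{thm:general} we may take $m$ large. We may also assume that there are no isolated vertices, so $|V|\leq 3m$, and that $s\leq\Delta/1000$, where $\Delta=m^{2/3}$. The set $U$ of vertices of degree more than $\Delta$ has size at most $3m^{1/3}$, so $e(V\setminus U)\geq m/8$ by Lemma \ref{lem:delete}.

Define symmetric tensors $T,S\in\R^{V\times V\times V}$ as follows. Let $T(u,v,w)$ be the multiplicity of the edge $uvw$ in $H$. Let $S(u,v,w)$ be $1/\sqrt{2\Delta}$ if $uvw$ is an edge of $H[V\setminus U]$, and $0$ otherwise. With the entrywise scalar product,
$$C(x)=\tfrac16\langle T,x\otimes x\otimes x\rangle\qquad\text{and}\qquad\langle T,S\rangle=\Omega(m^{2/3}).$$

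\noindent\emph{Choosing a scale.} View $S$ as a $V\times V^2$ matrix, and let $W=SS^{\top}$. The diagonal entries of $W$ are at most $1$, so its eigenvalues lie in $[0,3m]$. Let $P_0=I$, and for $j\geq 1$ let $P_j$ be the orthogonal projection onto the span of the eigenvectors of $W$ with eigenvalue at least $2^j$. Then $P_j=0$ once $2^j>3m$. Writing $\Pi_j=P_j-P_{j+1}$, we have the telescoping sum
$$I\otimes I\otimes I=\sum_{0\leq j\leq\log_2(3m)}\bigl(\Pi_j\otimes P_j\otimes P_j+P_{j+1}\otimes\Pi_j\otimes P_j+P_{j+1}\otimes P_{j+1}\otimes\Pi_j\bigr).$$
By pigeonhole and the symmetry of $S$ and $T$, there are $j$ and $R,R'\in\{P_j,P_{j+1}\}$ such that
$$\langle T,(\Pi_j\otimes R\otimes R')S\rangle=\Omega(m^{2/3}/\log m).$$

\noindent\emph{Two random vectors.} Put $K=2^j$, let $\beps,\beps'\in\{-1,1\}^V$ be independent and uniform, and define $\bx=\bx_1+\bx_2+\bx_3$, where
$$\bx_1=\Pi_jS(R\beps\otimes R'\beps'),\qquad\bx_2=\sqrt K\,R\beps,\qquad\bx_3=\sqrt K\,R'\beps'.$$
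Negating $\beps$ negates exactly $\bx_1,\bx_2$, and negating $\beps'$ negates exactly $\bx_1,\bx_3$. So the three vectors are centered and mutually uncorrelated, and $\E[\bx_a\otimes\bx_b\otimes\bx_c]=0$ unless $a,b,c$ are distinct. Since $\beps\otimes\beps'$ has identity covariance matrix,
\begin{equation}\label{eq:gain}
\E C(\bx)=\langle T,\E[\bx_1\otimes\bx_2\otimes\bx_3]\rangle=K\langle T,(\Pi_j\otimes R\otimes R')S\rangle=\Omega(Km^{2/3}/\log m).
\end{equation}
Moreover,
$$\Sigma:=\E[\bx\bx^{\top}]=\Pi_jS(R\otimes R')S^{\top}\Pi_j+KR+KR'\preceq\Pi_jW\Pi_j+2KP_j\preceq 4KI.$$
The diagonal entries of $\Sigma$ are at most $3$, because $\Pi_jW\Pi_j\preceq W$, and because $KP_j$ equals $I$ if $j=0$ and satisfies $KP_j\preceq W$ otherwise. Let $\bx'=(I-\Sigma/(4K))^{1/2}\beps$. Its coordinates have variance at most $1$. As $C$ is odd and $Q$ contains no squares,
\begin{equation}\label{eq:cancel}
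\E C(\bx')=0\qquad\text{and}\qquad\E Q(\bx')=-\frac{\E Q(\bx)}{4K}.
\end{equation}

\noindent\emph{Truncation.} Let $\ell=25\log m$ and $p=4\log m$, and let $\bz$ be either $\bx/\ell$ or $\bx'/\ell$. By \eqref{eq:bonami} and Markov's inequality, $\mathbb{P}(|\bz(v)|>1)\leq(2p/\ell)^p\leq m^{-4}$ for each $v$. So $\bz\notin[-1,1]^V$ with probability at most $3m^{-3}$. By H\"older's inequality and \eqref{eq:bonami}, a product of at most three coordinates of $\bz$ has $L^2$-norm $O(1)$, so $\|C(\bz)-Q(\bz)\|_2=O(m)$. Lemma \ref{lem:poly} inside the cube and the Cauchy--Schwarz inequality outside it give
$$\E[C(\bz)-Q(\bz)]\leq 18s+O(m^{-1/2}).$$
Divide this inequality for $\bx/\ell$ by $4K$, and add the one for $\bx'/\ell$. The quadratic terms cancel by \eqref{eq:cancel}, leaving
$$\frac{\E C(\bx)}{4K\ell^3}\leq 36s+O(m^{-1/2}).$$
By \eqref{eq:gain}, we conclude that $s=\Omega(m^{2/3}/(\log m)^4)$.
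\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:twothirds} falls short of the conjecture of Conlon, Fox, Kwan, and Sudakov in two ways. First, it loses four logarithms: one from choosing a scale, and three from truncation. In Section \ref{sect:signs}, the Riesz product makes truncation unnecessary, and it would be interesting to find a substitute for it in Section \ref{sect:twothirds}. Second, Lemma \ref{lem:reduction} only covers $k\in\{r-1,r\}$, and we prove nothing for $k\leq r-2$. For that range, see \cite{CFKS,JP}.

\end{document}
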